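# The stable ranks of algebras of almost periodic functions with spectrum in an arbitrary semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mortini and Rupp proved that the Bass and topological stable ranks of $\mathrm{AP}_\Lambda$ are infinite when the semigroup $\Lambda\subseteq\mathbb R$ has infinite rational rank, and asked what happens in finite rank. We compute both stable ranks for every $\Lambda$. The Bass stable rank is $\lfloor d/2\rfloor+1$, where $d$ is the rational rank. The topological stable rank is given by a formula involving all faces of $\Lambda$. The results hold for submonoids of any abelian group, and also for the Wiener norm. More generally, the closure of any algebra of trigonometric polynomials of transcendence degree $d$ has Bass stable rank $\lfloor d/2\rfloor+1$.

## 1. Introduction

All algebras are complex, commutative and unital, and subalgebras contain the unit. Let $U_n(A)$ be the set of $f\in A^n$ such that $b\cdot f:=\sum b_jf_j=1$ for some $b\in A^n$. A tuple $(f,g)\in U_{n+1}(A)$ is *reducible* if $f+gh\in U_n(A)$ for some $h\in A^n$.

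The *Bass stable rank* $\operatorname{bsr}A$ is the least $n\ge1$ for which every element of $U_{n+1}(A)$ is reducible. The *topological stable rank* $\operatorname{tsr}A$ of a Banach algebra is the least $n\ge1$ for which $U_n(A)$ is dense in $A^n$. Either rank is $\infty$ if there is no such $n$. One always has $\operatorname{bsr}A\le\operatorname{tsr}A$ [R].

Let $\Gamma$ be a discrete abelian group with compact dual $G$. For $\lambda\in\Gamma$ and $x\in G$ put $e_\lambda(x)=x(\lambda)$. Finite linear combinations of the $e_\lambda$ are *trigonometric polynomials*. For a submonoid $\Lambda\subseteq\Gamma$, that is, a subsemigroup containing $0$, we write:

- $\mathbb C[\Lambda]$ for the span of $\{e_\lambda:\lambda\in\Lambda\}$;
- $\mathrm{AP}_\Lambda$ for its uniform closure, which consists of the functions in $C(G)$ with Fourier spectrum in $\Lambda$;
- $\mathrm{APW}_\Lambda\cong\ell^1(\Lambda)$ for its completion in the norm $\|\sum a_\lambda e_\lambda\|=\sum|a_\lambda|$;
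- $\operatorname{rk}\Lambda$ for the dimension of the span of $\Lambda$ in $\Gamma\otimes\mathbb Q$.

For $\Gamma=\mathbb R$, the algebra $C(G)$ is Bohr's algebra $\mathrm{AP}$, the function $e_\lambda$ is $e^{i\lambda t}$, and $\mathrm{AP}_\Lambda$ is the algebra studied in [MR1].

### Previously known results

Suárez [S] proved that both stable ranks of $\mathrm{AP}$ are infinite. Mortini and Rupp [MR1, Theorem 3.5] extended this to $\mathrm{AP}_\Lambda$ for every $\Lambda\subseteq\mathbb R$ of infinite rank. They asked for which $\Lambda$ of finite rank the Bass stable rank is finite [MR1, Question 3.7].

In finite rank, the results known to me concern special classes of monoids.

- For $\Lambda\cong\mathbb N^d$ and $\Lambda\cong\mathbb Z^d$ one obtains the polydisk algebra and $C(\mathbb T^d)$. Their stable ranks are due to Corach–Suárez [CS1, CS2] and Vaserstein [V]; see [MR1, Theorem 3.6].
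- Mikkola and Sasane [MiS] considered $\mathbb N^d$, $\mathbb Z^d$, subgroups $H\subseteq\mathbb R$, and their positive halves $H\cap[0,\infty)$.
- Mortini and Sasane [MS] treated subgroups of $\mathbb Z$, subsemigroups of $\mathbb N$, and the cases $\mathbb Q$ and $\mathbb Q^+$. All of these have rank at most one.

A related result is Brudnyi's formula $\operatorname{bsr}\mathcal O(X)=\lfloor\frac12\dim X\rfloor+1$ for the algebra of all holomorphic functions on a Stein space [Bru].

### New results

A *face* of $\Lambda$ is a submonoid $F$ such that $\lambda,\mu\in\Lambda$ and $\lambda+\mu\in F$ imply $\lambda,\mu\in F$. Let $F^\vee$ be the convex cone of additive maps $F\to[0,\infty)$, and let $\dim F^\vee$ be the dimension of its real span. Define
$$
\delta(\Lambda)=\sup_{F\text{ a face of }\Lambda}\bigl(\operatorname{rk}F+\dim F^\vee\bigr).
$$
Since $\Lambda$ is a face of itself and $\dim F^\vee\le\operatorname{rk}F$, we have $\operatorname{rk}\Lambda\le\delta(\Lambda)\le2\operatorname{rk}\Lambda$. All dimensions take values in $\mathbb N\cup\{\infty\}$, and rounding leaves $\infty$ unchanged.

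**Theorem A.** *Let $\Lambda$ be any submonoid of an abelian group, and let $A$ be $\mathrm{AP}_\Lambda$ or $\mathrm{APW}_\Lambda$. Then*
$$
\operatorname{bsr}A=\Bigl\lfloor\frac{\operatorname{rk}\Lambda}{2}\Bigr\rfloor+1,
\qquad
\operatorname{tsr}A=\Bigl\lfloor\frac{\delta(\Lambda)}{2}\Bigr\rfloor+1 .
$$

This contains the theorem of Mortini and Rupp, proves its converse, and answers their question completely.

The Bass rank formula does not depend on having a semigroup. For an algebra $R$, let $\operatorname{trdeg}R$ be the supremum of the sizes of its finite algebraically independent subsets. A *Banach subalgebra* of $C(G)$ means a subalgebra that is complete in some algebra norm.

**Theorem B.** *Let $R$ be any algebra of trigonometric polynomials on $G$, and let $d=\operatorname{trdeg}R$.*

1. *If $R$ is a dense subalgebra of a Banach subalgebra $A$ of $C(G)$, then $\operatorname{bsr}A=\lfloor d/2\rfloor+1$.*
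2. *Every algebra $B$ with $R\subseteq B\subseteq C(G)$, complete or not, satisfies $\operatorname{bsr}B\ge\lceil d/2\rceil$.*

By part 2, any infinite algebraically independent family of trigonometric polynomials in $B$ forces $\operatorname{bsr}B=\infty$. In [MR1, Theorem 5.1] this is proved for the particular family $e_{\lambda_{2j-1}}+e_{\lambda_{2j}}-1$ with rationally independent $\lambda_j$.

The upper bound comes from a statement about arbitrary commutative Banach algebras.

**Theorem C.** *Let $A$ be a Banach algebra and $n\ge1$. If the algebraically dependent $2n$-tuples are dense in $A^{2n}$, then $\operatorname{bsr}A\le n$. In particular, if $A$ has a dense subalgebra of transcendence degree $d$, then $\operatorname{bsr}A\le\lfloor d/2\rfloor+1$.*

Both the upper bound and the sharp lower bound for the Bass rank follow from one extension lemma, proved in Section 3. Section 7 evaluates Theorem A in examples and determines all pairs of stable ranks that occur.

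## 2. Quoted results

Write $M(A)$ for the character space of a Banach algebra $A$, write $\hat a$ for the Gelfand transform, and put $\mathbb C^n_*=\mathbb C^n\setminus\{0\}$. A tuple $f$ lies in $U_n(A)$ exactly when $\hat f$ has no zero on $M(A)$. Beyond textbook material, we use three results.

**(CS)** (Corach–Suárez [CS1]; see also [MR2, §1].) *A tuple $(f,g)\in U_{n+1}(A)$ is reducible in $A$ if and only if $(\hat f,\hat g)$ is reducible in $C(M(A))$.*

Consequently, $(f,g)$ is reducible whenever the restriction of $\hat f$ to $\{\hat g=0\}$ extends to a continuous map $u:M(A)\to\mathbb C^n_*$. Indeed, $u-\hat f$ is then a uniform limit of maps $\hat gh$ with $h$ continuous, so some $\hat f+\hat gh$ has no zero.

**(NT)** (Arens–Novodvorskii–Taylor [T]; see also [MR2, §4].) *Every continuous map $M(A)\to\mathbb C^n_*$ is homotopic to $\hat u$ for some $u\in U_n(A)$.*

**(M)** (Morse theory with boundary [Bra]; see also [L].) *Let $\varphi$ be a smooth real function on a manifold $W$ with boundary. Assume that $d\varphi\neq0$ along $\partial W$, and that the restrictions of $\varphi$ to the interior and to $\partial W$ are Morse functions. Let $c$ be a regular value of both restrictions, and assume that $\{\varphi\ge c'\}$ is compact for some $c'<c$. Then, up to homotopy equivalence relative to $W^c=\{\varphi\le c\}$, the space $W$ is obtained from $W^c$ by successively attaching finitely many cells. There is one $k$-cell for each of the following points in $\{\varphi>c\}$:*

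- *an interior critical point of index $k$;*
- *a critical point of $\varphi|_{\partial W}$ of index $k$ at which the outward derivative of $\varphi$ is negative.*

## 3. An extension lemma

The following lemma is a relative form of the Andreotti–Frankel theorem [AF]. Topological results of this type are known for Runge pairs [AN] and for singular Stein spaces [H], and Corach and Suárez [CS2] used this circle of ideas for the polydisk algebra. We need singularities and polynomially convex subsets at the same time, so we give a proof.

**Lemma 1.** *Let $X\subseteq\mathbb C^N$ be an algebraic set of complex dimension less than $2n$. Let $L\subseteq K\subseteq X$ be compact, with $L$ polynomially convex. Then every continuous map $f:L\to\mathbb C^n_*$ extends to a continuous map $K\to\mathbb C^n_*$.*

*Proof.* We use induction on $m=\dim X$. The assertion is trivial if $X$ is finite or empty, so let $m\ge1$.

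Let $Y$ be the union of the singular locus of $X$ and its irreducible components of dimension less than $m$. Then $\dim Y<m$, and $X^\circ=X\setminus Y$ is a complex manifold of pure dimension $m$. Write $Y=\{q_1=\dots=q_s=0\}$ with polynomials $q_i$.

We may enlarge $K$. By Sard's theorem, we may therefore assume that $K=X\cap\{|z|\le\rho\}$, where $\rho^2$ is a regular value of $|z|^2$ on $X^\circ$. Then $W=K\setminus Y$ is a manifold with boundary $X^\circ\cap\{|z|=\rho\}$.

*Step 1: extension near $Y$.* The set $L\cap Y$ is polynomially convex. By induction, $f|_{L\cap Y}$ extends without zeros to $K\cap Y$. Hence $f$ extends without zeros to $E=L\cup(K\cap Y)$. By Tietze's theorem, it extends without zeros to a relatively open neighbourhood $U$ of $E$ in $K$. We still call the extension $f$, and we may assume $U\ne K$.

*Step 2: a Morse function.* The compact set $K\setminus U$ is disjoint from $L\cup Y$. Since $L$ is polynomially convex, there are finitely many polynomials $g_j$ with $|g_j|<1/2$ on $L$ and $\max_j|g_j|>2$ on $K\setminus U$. For large $k$, the plurisubharmonic function
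$$
\psi=\sum_{i,j}|q_ig_j^k|^2
$$
satisfies $\psi<1$ on $E$ and $\psi>4$ on $K\setminus U$. For small $\varepsilon>0$ and small $a\in\mathbb C^N$, the strictly plurisubharmonic function
$$
\varphi(z)=\psi(z)+\varepsilon|z|^2+\operatorname{Re}(a\cdot z)
$$
therefore satisfies
$$
\varphi<2\ \text{ on }E,\qquad \varphi>3\ \text{ on }K\setminus U. \tag{1}
$$

By Sard's theorem, $\varphi|_{X^\circ}$ and $\varphi|_{\partial W}$ are Morse functions for almost every $a$. Moreover, the pairs $(x,a)\in\partial W\times\mathbb C^N$ for which $x$ is critical for $\varphi|_{X^\circ}$ form a manifold of real dimension $2N-1$. So for almost every $a$, no such critical point lies on $\partial W$. Fix a small $a$ with these properties, and fix a value $c\in(2,3)$ that is regular for both restrictions.

By (1), the compact set $K\cap\{\varphi\ge2\}$ lies in $W$, and $W^c\subseteq U$. Thus (M) applies.

*Step 3: the cells have dimension at most $m$.* Let $x$ be a point that contributes a cell. Then $x$ is a critical point of
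$$
\theta=(\varphi+\mu|z|^2)|_{X^\circ}
$$
for some $\mu\ge0$. In the interior we take $\mu=0$. On the boundary, $\mu$ is the Lagrange multiplier, which is positive because the outward derivative of $\varphi$ is negative.

Since $\theta$ is strictly plurisubharmonic, its Hessian form $Q$ at $x$ satisfies $Q(v)+Q(iv)>0$ for $v\ne0$. If $Q$ is negative definite on a real subspace $V\subseteq T_xX^\circ$, then $V\cap iV=0$, so $\dim_{\mathbb R}V\le m$. At a boundary point, the Hessian of $\varphi|_{\partial W}$ is the restriction of $Q$, because $|z|^2$ is constant on $\partial W$. In both cases the index is at most $m$.

*Step 4: extension over the cells.* The space $\mathbb C^n_*$ is $(2n-2)$-connected, and $m\le2n-1$. So a map into $\mathbb C^n_*$ extends over every cell of dimension at most $m$. Hence $f|_{W^c}$ extends to $W$. This extension agrees with $f$ on the overlap of the relatively open sets $W$ and $K\cap\{\varphi<c\}$. These two sets cover $K$, and the second contains $L$. Gluing gives the required map. ∎

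## 4. Proof of Theorem C

Let $(f,g)\in U_{n+1}(A)$ and $Z=\{\hat g=0\}\subseteq M(A)$. The Bézout equation gives $b\in A^n$ with $\hat b\cdot\hat f=1$ on $Z$. We approximate $f$ and $b$, leaving $g$ unchanged. Choose an algebraically dependent tuple $(f',b')\in A^{2n}$ so close to $(f,b)$ that
$$
|1-\widehat{b'}\cdot\widehat{f'}|\le\tfrac12
\quad\text{and}\quad
|1-\hat b\cdot\widehat{f'}|\le\tfrac12
\qquad\text{on }Z. \tag{2}
$$

Let $P\ne0$ be a polynomial with $P(f',b')=0$. The map $\alpha=(\widehat{f'},\widehat{b'})$ sends $M(A)$ into the hypersurface $X=\{P=0\}\subseteq\mathbb C^n\times\mathbb C^n$, which has dimension $2n-1$. Let $K$ be the intersection of $X$ with a closed ball containing $\alpha(M(A))$, and put
$$
L=\{(z,w)\in K:\ |1-w\cdot z|\le\tfrac12\}.
$$
The set $L$ is polynomially convex, and $z\ne0$ on $L$. By Lemma 1, there is a continuous map $h:K\to\mathbb C^n_*$ with $h(z,w)=z$ on $L$.

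The first inequality in (2) gives $\alpha(Z)\subseteq L$. Thus $h\circ\alpha:M(A)\to\mathbb C^n_*$ extends $\widehat{f'}|_Z$. The second inequality gives
$$
\bigl|1-\hat b\cdot\bigl((1-t)\hat f+t\widehat{f'}\bigr)\bigr|\le\tfrac12
\quad\text{on }Z,\qquad 0\le t\le1.
$$
So $\hat f|_Z$ and $\widehat{f'}|_Z$ are homotopic as maps into $\mathbb C^n_*$. By Borsuk's homotopy extension theorem, $\hat f|_Z$ also extends to a map $M(A)\to\mathbb C^n_*$. By (CS), the tuple $(f,g)$ is reducible.

For the last assertion, let $d<\infty$ and $n=\lfloor d/2\rfloor+1$. Then $2n>d$, so every $2n$-tuple from the dense subalgebra is algebraically dependent. ∎

## 5. Lower bounds and the proof of Theorem B

**Lemma 2.** *Let $p=(p_1,\dots,p_m)$ be algebraically independent trigonometric polynomials. There are a continuous map $\gamma:\mathbb R^m\to G$ and a rational map $\Phi$ from $\mathbb C^m$ to $\mathbb C^m$, without poles on $\mathbb R^m$, such that*
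$$
p\circ\gamma=\Phi|_{\mathbb R^m},\qquad \det\Phi'(0)\ne0 .
$$

*Proof.* The frequencies of $p$ generate a group $H=H_0\oplus\mathbb Z\mu_1\oplus\dots\oplus\mathbb Z\mu_k$ with $H_0$ finite. For each character $\tau$ of $H_0$, there is an $m$-tuple $P^\tau$ of Laurent polynomials such that
$$
p(x)=P^\tau\bigl(x(\mu_1),\dots,x(\mu_k)\bigr)\quad\text{whenever }x|_{H_0}=\tau .
$$
If every $P^\tau$ satisfied a nonzero polynomial relation, the product of these relations would annihilate $p$. So we can fix $\tau$ for which $P^\tau$ is algebraically independent.

The groups $\mathbb T$ and $\mathbb R$ are divisible, so homomorphisms from $H$ into them extend to $\Gamma$. Choose $x_0\in G$ with $x_0|_{H_0}=\tau$ and $x_0(\mu_j)=1$ for all $j$. Choose homomorphisms $\pi_j:\Gamma\to\mathbb R$ with $\pi_j(\mu_j)=1$ and $\pi_j(\mu_l)=0$ for $l\neq j$. Define a continuous map $\gamma_0:\mathbb R^k\to G$ by
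$$
\gamma_0(t)(\lambda)=x_0(\lambda)\exp\Bigl(2i\sum_j\pi_j(\lambda)\arctan t_j\Bigr).
$$
Then
$$
p(\gamma_0(t))=P^\tau\Bigl(\frac{1+it_1}{1-it_1},\dots,\frac{1+it_k}{1-it_k}\Bigr).
$$
These are $m$ algebraically independent rational functions of $t$, without real poles. By the Jacobian criterion for algebraic independence, some $m\times m$ minor of their Jacobian matrix is a nonzero rational function. It is therefore nonzero at some real point. Freeze the other $k-m$ variables at that point, and translate the remaining variables. ∎

**Proposition 3.** *Let $n\ge1$. If a Banach subalgebra $A$ of $C(G)$ contains $2n$ algebraically independent trigonometric polynomials, then some element of $U_{n+1}(A)$ is not reducible, even in $C(G)$.*

*Proof.* Let $p=(p_1,\dots,p_{2n})$ be these polynomials, and take $\gamma$ and $\Phi$ from Lemma 2. The map $\Phi$ has a holomorphic local inverse $\Psi$ on a neighbourhood of a closed ball $\mathcal B$ centred at $\Phi(0)$, with $\Psi(\Phi(0))=0$. Choose a closed ball $D\subseteq\mathbb R^{2n}$ centred at $0$, so small that $\Phi(D)\subseteq\mathcal B$ and $\Psi\circ\Phi=\mathrm{id}$ on $D$. Put
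$$
S=\partial D,\qquad L=\Phi(S).
$$

*The set $L$ is polynomially convex.* Let $y$ lie in its polynomial hull. Then $y\in\mathcal B$. For every polynomial $u$, the function $u\circ\Psi$ is a uniform limit of polynomials on $\mathcal B$, so $|u(\Psi(y))|\le\max_S|u|$. Compact subsets of $\mathbb R^{2n}\subseteq\mathbb C^{2n}$ are polynomially convex. Hence $\Psi(y)\in S$, and $y=\Phi(\Psi(y))\in L$.

*The set $L$ lies in an algebraic hypersurface.* The sphere $S$ lies in a complex quadric of dimension $2n-1$. Remove the poles of $\Phi$ from this quadric. The Zariski closure of the image of the rest under $\Phi$ has dimension at most $2n-1$. So some polynomial $q\ne0$ vanishes on $L$.

Let $\Delta=\{y:|y_j|\le\|p_j\|_A\text{ for all }j\}$. This polydisk contains $\hat p(M(A))$. Since point evaluations are characters, it contains $p(G)$, and hence $L$. The set $K=\Delta\cap\{q=0\}$ is polynomially convex and contains $L$.

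Define $\iota:S\to\mathbb C^n_*$ by
$$
\iota(t)=(t_1+it_2,\dots,t_{2n-1}+it_{2n}).
$$
This map is not null-homotopic. By Lemma 1, the map $\iota\circ\Psi:L\to\mathbb C^n_*$ extends continuously to $h:K\to\mathbb C^n_*$.

The uniform closure $P(K)$ of the polynomials on $K$ has character space $K$. By (NT) and uniform approximation, there is a polynomial map $f:\mathbb C^{2n}\to\mathbb C^n$ that has no zero on $K$ and is homotopic to $h$ as a map $K\to\mathbb C^n_*$. Then $f$ and $q$ have no common zero on $\Delta$, so
$$
(f(p),q(p))\in U_{n+1}(A).
$$

Suppose that $f(p)+q(p)v$ had no zero on $G$ for some $v\in C(G)^n$. Its composition with $\gamma$ would be a map $D\to\mathbb C^n_*$ equal to $f\circ\Phi$ on $S$. So $f\circ\Phi|_S$ would be null-homotopic. But it is homotopic to $h\circ\Phi|_S=\iota$, a contradiction. ∎

With one more independent element, completeness is unnecessary. The tuple below modifies those of [CS2] and [MR1, Lemma 3.4] so that the obstruction survives small perturbations.

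**Proposition 4.** *Let $n\ge1$. If a subalgebra $B$ of $C(G)$ contains $m=2n+1$ algebraically independent trigonometric polynomials, then some element of $U_{n+1}(B)$ is not reducible, even in $C(G)$.*

*Proof.* Take $p,\gamma,\Phi$ as in Lemma 2. For $\varepsilon>0$ put
$$
p^\varepsilon=\varepsilon^{-1}\Phi'(0)^{-1}(p-\Phi(0))\in B^m.
$$
Then $p^\varepsilon(\gamma(\varepsilon t))=\xi_\varepsilon(t)$, where
$$
\xi_\varepsilon(t)=\int_0^1\Phi'(0)^{-1}\Phi'(\tau\varepsilon t)\,t\,d\tau .
$$
This expression is smooth in $(\varepsilon,t)\in\mathbb R\times\mathbb R^m$, and $\xi_0(t)=t$. Consider the polynomials
$$
f(y)=(y_1+iy_2,\dots,y_{2n-1}+iy_{2n}),\qquad
g(y)=1-(1+iy_m)\sum_{j=1}^{2n}y_j^2 .
$$
The polynomial $1-g$ lies in the ideal generated by the components of $f$. Hence $(f(p^\varepsilon),g(p^\varepsilon))\in U_{n+1}(B)$.

For $u$ in the unit sphere $S^{2n-1}\subseteq\mathbb R^{2n}$ and real $r,s$, we have $g(ru,s)=1-(1+is)r^2$. As a map $\mathbb R^2\to\mathbb C$, this vanishes at $(r,s)=(1,0)$ and has invertible derivative there. By the implicit function theorem and compactness of the sphere, for small $\varepsilon$ there are continuous maps $\sigma_\varepsilon:S^{2n-1}\to\mathbb R^m$ with
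$$
g\circ\xi_\varepsilon\circ\sigma_\varepsilon=0,\qquad
\sigma_\varepsilon(u)\to(u,0)\ \text{ uniformly as }\varepsilon\to0 .
$$
The maps $f\circ\xi_\varepsilon\circ\sigma_\varepsilon$ converge uniformly to the standard inclusion $S^{2n-1}\to\mathbb C^n_*$. Fix $\varepsilon>0$ so small that $f\circ\xi_\varepsilon\circ\sigma_\varepsilon$ is not null-homotopic.

Suppose that $f(p^\varepsilon)+g(p^\varepsilon)v$ had no zero on $G$ for some $v\in C(G)^n$. Composing with $t\mapsto\gamma(\varepsilon t)$ would give a map $J:\mathbb R^m\to\mathbb C^n_*$ with $J\circ\sigma_\varepsilon=f\circ\xi_\varepsilon\circ\sigma_\varepsilon$. This is impossible, because $\mathbb R^m$ is contractible. ∎

*Proof of Theorem B.* In part 1, the upper bound is Theorem C. The lower bound follows by applying Proposition 3 to every $n\ge1$ with $2n\le d$. Part 2 follows by applying Proposition 4 to every $n\ge1$ with $2n+1\le d$. ∎

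## 6. Proof of Theorem A

Let $A$ be $\mathrm{AP}_\Lambda$ or $\mathrm{APW}_\Lambda$. Put $d=\operatorname{rk}\Lambda$ and $\delta=\delta(\Lambda)$.

### 6.1. The Bass stable rank

By Theorem B, it suffices to show that $\operatorname{trdeg}\mathbb C[\Lambda]=d$.

If $\lambda_1,\dots,\lambda_m\in\Lambda$ are rationally independent, then distinct monomials in $e_{\lambda_1},\dots,e_{\lambda_m}$ are distinct characters of $G$. They are therefore linearly independent. This gives $\operatorname{trdeg}\mathbb C[\Lambda]\ge d$.

Conversely, let $d<\infty$ and $p_0,\dots,p_d\in\mathbb C[\Lambda]$. Their frequencies generate a finitely generated group of rank at most $d$. The $(k+1)^{d+1}$ monomials in the $p_j$ with all exponents at most $k$ have their frequencies in a set of size $O(k^d)$. For large $k$ they are linearly dependent. This proves the formula for $\operatorname{bsr}A$.

If $d=\infty$, the formula for $\operatorname{tsr}A$ follows from $\operatorname{bsr}A\le\operatorname{tsr}A$. From now on assume $d<\infty$.

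### 6.2. The character space

We recall the Arens–Singer description of $M(A)$ [AS], with a short proof. A character $\chi$ of $A$ gives a monoid homomorphism $\lambda\mapsto\chi(e_\lambda)$ from $\Lambda$ to the multiplicative closed unit disk.

Conversely, such a homomorphism defines a multiplicative functional $\chi$ on $\mathbb C[\Lambda]$. If $p\in\mathbb C[\Lambda]$ has $s$ terms, then $p^k$ has at most $(k+1)^s$ terms, and each of its coefficients has modulus at most $\|p\|_\infty^k$. Hence
$$
|\chi(p)|^k\le(k+1)^s\|p\|_\infty^k .
$$
Letting $k\to\infty$ gives $|\chi(p)|\le\|p\|_\infty$, so $\chi$ extends to $A$. Under this correspondence, the Gelfand topology is that of pointwise convergence on $\Lambda$.

The set $\{\lambda:\chi(e_\lambda)\ne0\}$ is a face. Taking modulus and argument, we see that the characters of $A$ are exactly the functionals
$$
\chi_{F,\ell,\omega}(e_\lambda)=
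\begin{cases}e^{-\ell(\lambda)}\omega(\lambda),&\lambda\in F,\\ 0,&\lambda\in\Lambda\setminus F,\end{cases} \tag{3}
$$
where $F$ is a face, $\ell\in F^\vee$, and $\omega:F-F\to\mathbb T$ is a group homomorphism. Write $V_F$ for the real span of $F^\vee$.

There are only countably many faces. Indeed, suppose that $\lambda\in\Lambda$ lies in the rational span of a face $F$. Then $k\lambda+\alpha=\beta$ for some $k\ge1$ and $\alpha,\beta\in F$, and so $\lambda\in F$. Thus a face is determined by its rational span, and $\mathbb Q^d$ has only countably many subspaces.

### 6.3. If $2n>\delta$, then $U_n(A)$ is dense

Let $p\in\mathbb C[\Lambda]^n$ and let $F$ be a face. Let $H$ be the group generated by those frequencies of $p$ that lie in $F$. Its dual $\widehat H$ is a compact Lie group of dimension at most $\operatorname{rk}F$.

By (3), the values $\chi_{F,\ell,\omega}(p)$ lie in the image of a smooth map $V_F\times\widehat H\to\mathbb C^n$. The domain has dimension at most $\delta<2n$, so the image has Lebesgue measure zero.

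Since there are countably many faces, $\hat p(M(A))$ has measure zero. There are therefore arbitrarily small $v\in\mathbb C^n$ outside this set, and for these $p-v\in U_n(A)$. As $\mathbb C[\Lambda]^n$ is dense in $A^n$, so is $U_n(A)$.

### 6.4. If $2\le2n\le\delta$, then $U_n(A)$ is not dense

Choose a face $F$ with $r+c\ge2n$, where $r=\operatorname{rk}F$ and $c=\dim V_F$. Choose rationally independent $\lambda_1,\dots,\lambda_r\in F$. Evaluation at these elements identifies $\operatorname{Hom}(F-F,\mathbb R)$ with $\mathbb R^r$, and $V_F$ with a $c$-dimensional subspace of $\mathbb R^r$.

Let $\ell_0$ be an interior point of the convex set $F^\vee$ relative to $V_F$. For $(w,v)$ near $0$ in $V_F\times\mathbb R^r$, put
$$
\chi_{w,v}=\chi_{F,\ \ell_0+w,\ e^{iv}} .
$$
This is a continuous family of characters of $A$. The elements $y_j=e^{\ell_0(\lambda_j)}e_{\lambda_j}-1$ of $A$ satisfy
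$$
\chi_{w,v}(y_j)=e^{-w_j+iv_j}-1,\qquad 1\le j\le r .
$$
So the smooth map $(w,v)\mapsto\chi_{w,v}(y)\in\mathbb C^r$ vanishes at $0$, and its derivative there has image $V_F+i\mathbb R^r$.

After a real linear change of coordinates, this image is $\mathbb C^c\times i\mathbb R^{r-c}$. The complex linear map
$$
\zeta\mapsto(\zeta_1,\dots,\zeta_c,\ \zeta_{c+1}+i\zeta_{c+2},\ \zeta_{c+3}+i\zeta_{c+4},\ \dots)
$$
sends it onto $\mathbb C^{\lfloor(r+c)/2\rfloor}$. Hence there is a complex linear map $T:\mathbb C^r\to\mathbb C^n$ with $T(V_F+i\mathbb R^r)=\mathbb C^n$.

Put $p=Ty\in A^n$. The map $(w,v)\mapsto\chi_{w,v}(p)$ is a submersion at $0$, with value $0$, so it has a local section. We obtain $\eta>0$ and a continuous map
$$
\sigma:\{z\in\mathbb C^n:|z|\le\eta\}\to M(A),\qquad \hat p(\sigma(z))=z .
$$

Let $u\in A^n$ satisfy $|\hat u-\hat p|\le\eta$ on $M(A)$. Then $z\mapsto z-\hat u(\sigma(z))$ maps the ball $\{|z|\le\eta\}$ into itself. By Brouwer's theorem it has a fixed point, so $\hat u$ has a zero. Thus a neighbourhood of $p$ is disjoint from $U_n(A)$.

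Sections 6.3 and 6.4 give $\operatorname{tsr}A=\lfloor\delta/2\rfloor+1$. This completes the proof of Theorem A. ∎

## 7. Consequences

The group $\mathbb Z^d$ embeds in $\mathbb R$, so all submonoids of $\mathbb Z^d$ below give algebras of almost periodic functions on the line.

**Corollary 5.** *Let $\Lambda$ be finitely generated of rank $d$, and let $u$ be the rank of its group of units $\Lambda\cap(-\Lambda)$. Then*
$$
\operatorname{tsr}\mathrm{AP}_\Lambda=d+1-\lceil u/2\rceil .
$$

*Proof.* A face $F$ contains all units, and it is generated by the generators of $\Lambda$ that it contains. It spans a rational polyhedral cone $C$ of dimension $\operatorname{rk}F$. The subspace $C\cap(-C)$ is spanned by the generators lying in it. By rationality, each such generator $\lambda$ satisfies $k\lambda+\alpha=0$ for some $k\ge1$ and $\alpha\in F$, so it is a unit. Thus $\dim(C\cap(-C))=u$, and the dual cone $F^\vee$ has dimension $\operatorname{rk}F-u$. Hence $\delta(\Lambda)=2d-u$. ∎

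**Corollary 6.** *A pair $(b,t)$ of positive integers equals $(\operatorname{bsr}\mathrm{AP}_\Lambda,\operatorname{tsr}\mathrm{AP}_\Lambda)$ for some submonoid $\Lambda\subseteq\mathbb R$ if and only if $b\le t\le2b$.*

*Proof.* If $\operatorname{rk}\Lambda=d$, then Theorem A gives $b\le t\le d+1\le2b$. Conversely, take $d=2b-1$ and $\Lambda\cong\mathbb Z^u\times\mathbb N^{d-u}$. As $u$ runs from $0$ to $d$, Corollary 5 gives every value of $t$ from $2b$ down to $b$. ∎

**Example 7 (proper faces are needed).** Let $d\ge4$, and consider the submonoids
$$
\Lambda_1=\{0\}\cup(\mathbb Z^{d-1}\times\mathbb Z_{\ge1}),
\qquad
\Lambda_2=\Lambda_1\cup(\mathbb N^{d-1}\times\{0\})
$$
of $\mathbb Z^d$. Both generate $\mathbb Z^d$, and neither has a nonzero unit. They have the same dual cone, namely the ray spanned by the last coordinate.

In either monoid, a face containing an element with positive last coordinate is the whole monoid. So the only proper face of $\Lambda_1$ is $\{0\}$, while the proper faces of $\Lambda_2$ are the faces of $\mathbb N^{d-1}\times\{0\}$. Hence $\delta(\Lambda_1)=d+1$ and $\delta(\Lambda_2)=2d-2$. Therefore
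$$
\operatorname{tsr}\mathrm{AP}_{\Lambda_1}=\lceil d/2\rceil+1\;<\;d=\operatorname{tsr}\mathrm{AP}_{\Lambda_2}.
$$
Thus, without finite generation, the rank, the units and the dual cone of $\Lambda$ do not determine the topological stable rank.
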